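# Sharp Fourier decay of fractal measures along curves: endpoints and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the largest possible $L^2$ mean of the Fourier transform of an $\alpha$-dimensional measure over an anisotropically dilated nondegenerate curve in $\mathbb R^d$, for all $d\ge2$ and $0<\alpha<d$. In the plane this removes the factor $R^\varepsilon$ from theorems of Wolff and of Erdoğan and Oberlin. For $d\geq3$ it closes the gap in the exponents left by Choi, Ham and Lee. We also prove the endpoint case of the Erdoğan–Oberlin estimate for the unbounded curves $(t,t^p)$ when $1<\alpha<2$.

## 1. Introduction

Write $e(u)=e^{2\pi iu}$ and $\hat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$. Let $\mathcal M_\alpha$ be the set of positive measures on the closed unit ball of $\mathbb R^d$ with $\mu(B(x,r))\le r^\alpha$ for all $x,r$. For $0<\alpha<d$ we always write
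$$\alpha=d-n+a,\qquad n\in\{1,\dots,d\},\quad 0<a\le1 .$$

### Previous results

The sharp decay exponent for circular means in the plane is due to Mattila [M1] for $\alpha\le1$ and to Wolff [Wo] for $1<\alpha<2$. Wolff's bound is $R^{-\alpha/2+\varepsilon}$, and Erdoğan [E] gave a bilinear proof of it. Erdoğan and Oberlin [EO] generalized it as follows. If $\phi\in C^2[1,2]$ and $\phi'\asymp\phi''\asymp m\ge1$, then
$$\int_1^2|\hat\mu(Rt,R\phi(t))|^2dt\lesssim_\varepsilon R^{-\alpha/2+\varepsilon}m^{1-\alpha},\qquad \mu\in\mathcal M_\alpha. \tag{1.1}$$
For $p>1$ and $1<\alpha<2$, they showed that
$$\sup_{\mu\in\mathcal M_\alpha}\int_0^\infty|\hat\mu(t,t^p)|^2\,t^s\,dt<\infty \tag{1.2}$$
holds when $-1<s<s_*:=\alpha p-\alpha/2-p$ and fails when $s>s_*$. They left $s=s_*$ undecided.

The recent papers [Wu, CGLW] improve the decay of $L^q$ means with $q<2$, again with $R^\varepsilon$ losses. To my knowledge, the loss in the $L^2$ estimate has not been removed even for the circle.

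For curves with nonvanishing torsion in $\mathbb R^d$, $d\ge 3$, the best result I know is due to Choi, Ham and Lee [CHL]. They obtain $\int|\hat\mu(R\gamma(t))|^2dt\lesssim R^{-\zeta+\varepsilon}$ with
$$\zeta=\frac{1+a}2\quad(n=1),\qquad \zeta=\max\Big\{\frac an,\ \frac{1+a}{n(1+a)+1}\Big\}\quad(2\le n\le d-1). \tag{1.3}$$
They show that the exponent is sharp for $n=1$, and note a gap between their bounds and their examples in the remaining range. For $n=d$, the optimal exponent $\min(\alpha,1/d)$ follows from [E].

### New results

For a curve $\gamma$ in $\mathbb R^d$, put $W_k=\det(\gamma_i^{(l)})_{1\le i,l\le k}$. For a finite positive measure $\mu$, put
$$D_\mu(r)=(\mu\times\mu)\{|x-y|\le r\},\qquad \mathcal E_\alpha(\mu)=\sup_{r>0}r^{-\alpha}D_\mu(r).$$
Then $\mathcal E_\alpha\le1$ on $\mathcal M_\alpha$, and $\mathcal E_\alpha(\mu)$ is at most the usual $\alpha$-energy of $\mu$.

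**Theorem 1.** *Let $d\geq2$ and $0<\alpha<d$. Let $\gamma:[0,1]\to\mathbb R^d$ be smooth, with $W_1,\dots,W_d$ nowhere zero. Let $A=\operatorname{diag}(R_1,\dots,R_d)$, where $R_1\ge\dots\ge R_d\ge R_{d+1}:=1$. Then, with constants independent of $A$,*
$$\sup_{\mu\in\mathcal M_\alpha}\int_0^1|\hat\mu(A\gamma(t))|^2dt\ \asymp\ \Lambda:=\begin{cases}R_n^{-a}\,R_{n+1}^{-(1-na)/(n+1)},&a<1/n,\\ R_n^{-1/n}\log(2R_n),&a=1/n,\\ R_n^{-1/n},&a>1/n.\end{cases}$$
*The integral is $\lesssim\Lambda\,\mathcal E_\alpha(\mu)$ for every finite positive measure $\mu$ on the unit ball. If $d=2$ and $\alpha>1$, this upper bound holds for $C^2$ curves, with a constant depending only on $\alpha$ and on bounds for $|\gamma'|,|\gamma''|,|W_1|^{-1},|W_2|^{-1}$.*

**Corollary 2.**

*(a) For $1<\alpha<2$, estimate (1.1) holds with $\varepsilon=0$.*

*(b) Let $\gamma$ be smooth with $W_d$ nowhere zero, and let $1<\alpha<d$. For $R\geq1$,*
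$$\sup_{\mu\in\mathcal M_\alpha}\int_0^1|\hat\mu(R\gamma(t))|^2dt\asymp R^{-\min\{\frac{1+a}{n+1},\frac1n\}},$$
*except that the right side is multiplied by $\log(2R)$ when $a=1/n$.*

For (a), swap the coordinates and take $\gamma=(\phi/m,t)$ and $A=\operatorname{diag}(Rm,R)$. For (b), cut the curve into short arcs. On each arc, a linear change of coordinates makes every $W_k$ nonzero.

The exponent in (b) is strictly larger than (1.3) for every non-integer $\alpha\in(1,d-1)$. For $d=3$ and $\alpha=3/2$, it is $1/2$ instead of $3/8$.

**Theorem 3.** *For $p>1$ and $1<\alpha<2$, estimate (1.2) holds at $s=s_*$. In particular, $\int_0^\infty|\hat\mu(t,t^2)|^2dt$ is bounded on $\mathcal M_{4/3}$.*

Thus the critical dimension $4/3$, whose determination motivated [EO], is attained.

### Method and conventions

The proof in [E, EO] sums $\log R$ bilinear terms, all with the same bound. In §2 we show that these terms decay geometrically. The inputs are refined decoupling [GIOW] and the two-ends Furstenberg estimate [WW], combined as in [Wu, CGLW].

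In §§3–4 we pass to higher dimensions by random projections and slices, in the manner of Marstrand, Kaufman and Mattila (see [M2]). Theorem 3 is proved in §5.

Throughout, $\chi\ge0$ denotes a Schwartz function on $\mathbb R$ with $\operatorname{supp}\hat\chi\subset[-1,1]$ and $\chi\ge1$ on a sufficiently large fixed interval about $0$. For a finite set, $|\cdot|$ denotes cardinality.

## 2. The planar estimate without loss

Fix $1<\beta<2$ and $L\ge1$, and put $b=1-\beta/2$. Constants in this section may depend on $\beta$ and $L$.

For a power of two $N\geq1$, let $\Phi_N$ be the class of $\phi\in C^2[0,N]$ with
$$|\phi'|\le L,\qquad (LN)^{-1}\le|\phi''|\le L/N.$$
Let $\mathcal F_\phi$ consist of the $F\in L^2(\mathbb R^2)$ with $\hat F$ supported in $\{0\le\xi_1\le N,\ |\xi_2-\phi(\xi_1)|\le1/N\}$. Define
$$\widehat{F_I}=1_I(\xi_1)\hat F,\qquad F_j=F_{[j,j+1)},\qquad SF=\Big(\sum_j|F_j|^2\Big)^{1/2},$$
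$$\tau(\mu)=N^{-1}\sup_{\xi,c_1,c_2}\mu\{|x_1+\phi'(\xi)x_2-c_1|\le1,\ |x_2-c_2|\le N\}.$$
Note that $\tau(\mu)\lesssim\sup_x\mu(B(x,1))$.

**Theorem 4.** *There are $\eta,\theta>0$, depending only on $\beta$ and satisfying $1<\beta-\eta<\beta+\eta<2$, with the following property. Put*
$$h(r)=\max(r^{\beta-\eta},r^{\beta+\eta}).$$
*If $\mu(B(x,r))\le h(r)$ for all $x,r$, then, uniformly in $N$, $\phi\in\Phi_N$ and $F\in\mathcal F_\phi$,*
$$\int|F|^2d\mu\lesssim\tau(\mu)^\theta\|F\|_2^2 .$$

Call $\mu$ *$N$-admissible* if $\mu(B(x,r))\le r^\beta$ for all $x$ and $1/N\le r\le N$.

### 2.1. Rescaling and wave packets

Let $I=[c,c+K)\subset[0,N]$, where $c$ is an integer and $K\ge1$ is a power of two. Put
$$\phi_I(\xi)=\tfrac NK\big(\phi(c+\xi)-\phi(c)-\phi'(c)\xi\big),\qquad P_Ix=\big(x_1+\phi'(c)x_2,\ \tfrac KNx_2\big).$$
Then $\phi_I\in\Phi_K$, and
$$F_I(x)=e(cx_1+\phi(c)x_2)\,\tilde F(P_Ix),\qquad \tilde F\in\mathcal F_{\phi_I},\quad \|\tilde F\|_2^2=\tfrac KN\|F_I\|_2^2.$$
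The preimage of an $r$-disc under $P_I$ is covered by $O(N/K)$ $r$-discs. Hence $\tilde\mu=\frac KN(P_I)_*\mu$ satisfies
$$\sup_x\tilde\mu(B(x,r))\lesssim\sup_x\mu(B(x,r)). \tag{2.1}$$
The two factors $K/N$ cancel, so weighted quadratic estimates at scale $K$ transfer to $F_I$ with only a constant loss.

When $K=1$, the function $\tilde F$ has Fourier support in a fixed disc. Write $P_j=P_{[j,j+1)}$. The sampling theorem gives a fixed lattice $c_0\mathbb Z^2$ and a fixed Schwartz function $\Psi$ with compact Fourier support such that
$$F_j=\sum_{l\in c_0\mathbb Z^2}c_{j,l}\psi_{j,l},\qquad \psi_{j,l}(x)=e(jx_1+\phi(j)x_2)\Psi(P_jx-l).$$
Writing $T=(j,l)$, we have $N\sum_T|c_T|^2\asymp\|F\|_2^2$. The slopes $v_j=\phi'(j)$ satisfy $|v_j-v_{j'}|\asymp|j-j'|/N$. Put
$$w_T(x)=(1+|P_jx-l|)^{-10},\qquad \Sigma^2=\sum_T|c_T|^2w_T,\qquad T^\varepsilon=\{x:|P_jx-l|\le N^\varepsilon\}.$$
By Cauchy–Schwarz and the bound $\int w_T\,d\mu\lesssim N\tau(\mu)$,
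$$SF\lesssim\Sigma,\qquad\int\Sigma^2d\mu\lesssim\tau(\mu)\|F\|_2^2. \tag{2.2}$$

### 2.2. Two cited theorems

**Refined decoupling** ([GIOW, Theorem 4.2], rescaled). *Let $\mathbb W$ be a finite set of indices with $\lambda\le|c_T|<2\lambda$. Let $Y$ be a union of unit squares in a disc of radius $O(N)$, each meeting at most $M$ of the tubes $T^\varepsilon$, $T\in\mathbb W$. Then*
$$\int_Y\Big|\sum_{T\in\mathbb W}c_T\psi_T\Big|^6dx\lesssim_\varepsilon N^{1+\varepsilon}M^2\lambda^6|\mathbb W|. \tag{2.3}$$

The constant is uniform over $\Phi_N$. Indeed, the proof in [GIOW] uses parabolic rescaling, which preserves our classes, and $\ell^2$ decoupling [BD], which holds uniformly over them (see [R]).

**Two-ends Furstenberg estimate** ([WW, Theorem 1.5]). *Let $0<\varepsilon'<\varepsilon<1$. Let $\mathcal L$ be a set of lines $\{(v,p_1+vp_2):v\in\mathbb R\}$ whose parameters $p\in[0,1]^2$ are $\delta$-separated, with $O((r/\delta)^\beta)$ parameters in any disc of radius $r\ge\delta$. Suppose that each line is assigned $M$ points such that:*

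- *they are $\delta$-separated, lie in a fixed bounded set, and are within $\delta$ of the line;*
- *any disc of radius $\delta^\varepsilon$ contains $O(\delta^{\varepsilon'}M)$ of them.*

*Then the total number of distinct points is*
$$\gtrsim_{\varepsilon,\varepsilon'}\delta^{2\varepsilon+\beta/2}M^{1+b}|\mathcal L|. \tag{2.4}$$

In [WW] the lower bound is $\delta^{\varepsilon+\beta\varepsilon/2}(M\delta)^{1/2}\delta^{(\beta-1)/2}\gamma_{Y,2-\beta}^{-1/2}M|\mathcal L|$. Their concentration constant satisfies $\gamma_{Y,2-\beta}\lesssim\sup_{u\ge1}u^{\beta-2}\min(u,M)=M^{\beta-1}$, which gives (2.4).

### 2.3. A power gain at broad points

For $0<\sigma<1$, let $\operatorname{Br}F$ be the set of $x$ such that $|F_J(x)|\le(|J|/N)^\sigma|F(x)|$ for every dyadic interval $J\subset[0,N)$ of length at least $1$.

**Proposition 5.** *Let $\kappa=b^2/4$. If $\mu$ is $N$-admissible, then*
$$\int_{\operatorname{Br}F}|F|^2d\mu\lesssim_\sigma N^{-\kappa}\|F\|_2^2.$$

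The argument is Wu's [Wu], and the two bounds in Step 3 appear in [CGLW, §3]. We give the proof because we need general measures and uniformity in the curve.

*Proof.* Fix a small $\varepsilon>0$. Write $X\lessapprox Y$ for $X\le C_{\varepsilon,\sigma}N^{C\varepsilon}Y$ with $C$ absolute. By (2.2) and $|F|^2\le N(SF)^2$, we may assume that $N$ is large.

Put $\delta=N^{2\varepsilon-1}$ and choose a power of two $H\asymp\delta^{-\varepsilon}$. Let $J$ range over the $H$ dyadic intervals of length $N/H$.

*Step 1: reductions.* Tile the plane by $N\times N$ squares $Q$. Let $\mathbb T_Q=\{T:T^\varepsilon\cap Q\ne\emptyset\}$ and $E_Q=\sum_{T\in\mathbb T_Q}|c_T|^2$. Then $|\mathbb T_Q|\lesssim N^3$ and $N\sum_QE_Q\lessapprox\|F\|_2^2$. By (2.2), it suffices to prove
$$\int_{Q\cap\operatorname{Br}F}|F|^2d\mu\lessapprox N^{1-b^2/3}E_Q+N^{-1}\int_Q\Sigma^2d\mu, \tag{2.5}$$
and then to take $\varepsilon$ small in terms of $b$.

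Fix $Q$. For dyadic $\lambda\in[N^{-20}E_Q^{1/2},E_Q^{1/2}]$, put
$$\mathbb T^\lambda=\{T\in\mathbb T_Q:\lambda\le|c_T|<2\lambda\},\qquad F_J^\lambda=\sum_{T\in\mathbb T^\lambda,\ j\in J}c_T\psi_T.$$
By the rapid decay of $\Psi$, on $Q$ we have
$$F_J=\sum_\lambda F_J^\lambda+O\big(N^{-10}(E_Q^{1/2}+\Sigma)\big).$$
Tile $Q$ by unit squares $q$. Let $n_J^\lambda(q)$ count the terms of $F_J^\lambda$ whose tube $T^\varepsilon$ meets $3q$. Then
$$|F_J^\lambda|\lesssim\lambda\,(n_J^\lambda(q)+N^{-20})\quad\text{on }q. \tag{2.6}$$

Points where $|F|\le N^{-5}(E_Q^{1/2}+\Sigma)$ contribute acceptably to (2.5). Let $x\in q$ be any other point of $Q\cap\operatorname{Br}F$. Since every $|F_J(x)|\le H^{-\sigma}|F(x)|$, at least $H^\sigma/2$ intervals satisfy $|F_J(x)|\ge|F(x)|/(2H)$. For each of these there is a $\lambda$ with $|F(x)|\lessapprox|F_J^\lambda(x)|$, and (2.6) forces $n_J^\lambda(q)\ge1$.

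There are $O(\log^2N)$ possibilities for $\lambda$ and the dyadic size $M$ of $n^\lambda_J(q)$. So at least $H^{\sigma/2}$ of these intervals share the same pair $(\lambda,M)$.

Given $(\lambda,M)$, let $Y$ be the union of the squares $q$ for which $M\le n_J^\lambda(q)<2M$ holds for at least $H^{\sigma/2}$ intervals $J$. Let $Y_J\subset Y$ be the union of those squares for which $J$ is such an interval. There are $\lessapprox1$ triples $(\lambda,M,J)$, and $\lambda^2|\mathbb T^\lambda|\le E_Q$. It therefore remains to show
$$\int_{Y_J}|F_J^\lambda|^2d\mu\lessapprox N^{-b^2/3}\cdot N\lambda^2|\mathbb T^\lambda|. \tag{2.7}$$

*Step 2: incidences.* We claim that
$$M^{1+b}\mu(Y)\lessapprox N^{\beta/2}|\mathbb T^\lambda|. \tag{2.8}$$

Choose a maximal set $\mathcal P\subset Y$ having at most $(r/(N\delta))^\beta$ points in every disc of radius $r\ge N\delta$. By maximality, each point of $Y$ lies in such a disc containing at least $\frac12(r/(N\delta))^\beta$ points of $\mathcal P$. The Vitali covering lemma gives $\mu(Y)\lesssim(N\delta)^\beta|\mathcal P|\lessapprox|\mathcal P|$.

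Let $x^0$ be the lower left corner of $Q$. To $p\in\mathcal P$ associate the line with parameter $(p-x^0)/N$. To $T=(j,l)$ associate the point
$$z_T=\big(v_j,\ (l_1-x_1^0-v_jx_2^0)/N\big).$$
If $p\in q$ and $T^\varepsilon$ meets $3q$, then $z_T$ lies within $O(N^{\varepsilon-1})\le\delta$ of the line of $p$.

For each $p$, choose $\asymp H^{\sigma/2}$ pairwise nonadjacent intervals $J$ with $p\in Y_J$. For each $j$, only $\lessapprox1$ tubes meet $3q$, and the $v_j$ are $\gtrsim 1/N$-separated. So from each chosen $J$ we can select the same number $M_0\gtrapprox M$ of these points $z_T$, with $M_0\geq1$ and with $\delta$-separated first coordinates.

A disc of radius $\delta^\varepsilon\asymp1/H$ contains points from only $O(1)$ intervals $J$. Thus (2.4) applies with $\varepsilon'=\varepsilon\sigma/2$, and (2.8) follows.

*Step 3: two bounds.* First, (2.6) and (2.8) give
$$\int_{Y_J}|F_J^\lambda|^2d\mu\lesssim\lambda^2M^2\mu(Y)\lessapprox MN^{-b}\cdot N\lambda^2|\mathbb T^\lambda|.$$

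Second, $F_J^\lambda$ has Fourier support in a disc of radius $O(N)$. Hence $|F_J^\lambda|^6\lesssim|F_J^\lambda|^6*\zeta_N$, where $\zeta_N(x)=N^2(1+N|x|)^{-100}$. The function $(\mu|_{Y_J})*\zeta_N$ is $O(N^{2-\beta})$ everywhere and $O(N^{-90})$ outside $\bigcup_{q\subset Y_J}3q$.

Use (2.3) on this union, and the trivial bound $\|F^\lambda_J\|_6^6\lesssim N^{16}\lambda^6|\mathbb T^\lambda|$ outside it. This gives
$$\int_{Y_J}|F_J^\lambda|^6d\mu\lessapprox N^{3-\beta}M^2\lambda^6|\mathbb T^\lambda|.$$
By Hölder's inequality and (2.8),
$$\int_{Y_J}|F_J^\lambda|^2d\mu\lessapprox(M\mu(Y))^{2/3}N^{1-\beta/3}\lambda^2|\mathbb T^\lambda|^{1/3}\lessapprox M^{-2b/3}\cdot N\lambda^2|\mathbb T^\lambda|.$$
The first bound gives (2.7) when $M\le N^{b/2}$, and the second gives it otherwise. ∎

### 2.4. A power gain in the bilinear estimate

**Proposition 6.** *Let $\kappa'=b\kappa/8$ and $N\geq4$. Let $\mu$ be $N$-admissible, and let $I,I'$ be distinct nonadjacent dyadic intervals of length $N/4$. Then*
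$$\int|F_IF_{I'}|\,d\mu\lesssim N^{-\kappa'}\|F\|_2^2.$$

*Proof.* Assume $\|F\|_2=1$ and put $\sigma=b\kappa/16$. Let $G$ be $F_I$ or $F_{I'}$.

Let $X_J$ be the set of $x$ at which $J$ maximizes $|J|^{-\sigma}|G_J(x)|$ among dyadic intervals in $[0,N)$ of length at least $1$. Put $U_K^2=\sum_{|J|=K}|G_J|^21_{X_J}$. If $x\in X_J$, then $|G(x)|\le N^\sigma|G_J(x)|$, and $P_Jx$ is a broad point of the rescaling of $G_J$. Proposition 5, (2.1) and Cauchy–Schwarz give
$$|G|\le N^\sigma\max_KU_K,\qquad\int U_K^2\,d\mu\lesssim K^{-\kappa},\qquad U_K\le K^{1/2}SG.$$
In particular $\|G\|_{L^2(\mu)}\lesssim N^\sigma$. Splitting at $K=N^{b/2}$, we also get
$$|G|\le\max(N^{\sigma+b/4}SG,\ V_G),\qquad\text{where }\ \|V_G\|_{L^2(\mu)}\lesssim N^{\sigma-b\kappa/4}.$$
Consequently
$$\int|F_IF_{I'}|\,d\mu\lesssim N^{2\sigma-b\kappa/4}+N^{2\sigma+b/2}\int SF_I\,SF_{I'}\,d\mu. \tag{2.9}$$

For the $N\times N$ squares $Q$, put $\omega_{T,Q}=\sup_Qw_T^{1/2}$, so that $\sum_Q\omega_{T,Q}\lesssim1$. If $j\in I$ and $j'\in I'$, then $|v_j-v_{j'}|\gtrsim1$, and so $\int(w_Tw_{T'})^{1/2}d\mu\lesssim1$. Hence $\int_Qw_Tw_{T'}\,d\mu\lesssim\omega_{T,Q}\,\omega_{T',Q}$. By (2.2) and Cauchy–Schwarz,
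$$\int_QSF_I\,SF_{I'}\,d\mu\lesssim\mu(Q)^{1/2}\sum_T|c_T|^2\omega_{T,Q}.$$
Summing over $Q$ gives $O(N^{\beta/2-1})=O(N^{-b})$. Insert this in (2.9). ∎

**Proof of Theorem 4.** Take $\eta=\frac12\min(\kappa',\beta-1,2-\beta)$ and $\theta=\eta/(1+\eta)$.

We use the Whitney decomposition of [E, EO]. Write $I\sim I'$ if these dyadic intervals have equal length and are nonadjacent, but have adjacent parents. Each pair $(j,j')$ with $|j-j'|\ge2$ lies in exactly one such product $I\times I'$. Hence
$$|F|^2\le3(SF)^2+\sum_{K\text{ dyadic}}\mathcal B_K,\qquad \mathcal B_K=\sum_{I\sim I',\,|I|=K}|F_IF_{I'}|.$$
Since $\mathcal B_K\lesssim K(SF)^2$, (2.2) gives $\int\mathcal B_K\,d\mu\lesssim K\tau(\mu)\|F\|_2^2$.

For a second bound, rescale the union of the parents of $I$ and $I'$, an interval of length $4K$. By (2.1), the rescaled measure is $O(K^\eta)$ times a $4K$-admissible measure. These unions overlap boundedly, so Proposition 6 gives
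$$\int\mathcal B_K\,d\mu\lesssim K^{\eta-\kappa'}\|F\|_2^2\le K^{-\eta}\|F\|_2^2.$$
Finally, $\tau(\mu)\lesssim1$ and $\sum_K\min(K\tau(\mu),K^{-\eta})\lesssim\tau(\mu)^\theta$. ∎

### 2.5. Two consequences

Put
$$\mathcal H_\nu(u)=\iint\frac{d\nu(x)\,d\nu(y)}{h(|x-y|/u)}.$$

**Corollary 7.** *Let $\Gamma$ be a planar $C^2$ curve on an interval of length $\asymp1$, with $|\Gamma'|,|\Gamma''|\lesssim1$ and $|W_1|,|W_2|\gtrsim1$. Let $R\ge1$ and $Eg(x)=\int e(Rx\cdot\Gamma(t))g(t)\,dt$. Let $\nu$ be a finite positive measure on a strip $|x_2|\lesssim1$.*

*(a) If $\nu(B(x,r))\le h(R^{1/2}r)$ for all $x,r$, then $\int|Eg|^2d\nu\lesssim\tau^\theta\|g\|_2^2$. Here*
$$\tau=R^{-1/2}\sup\nu\{|x_1+vx_2-c|\le R^{-1/2}\}\lesssim1,$$
*with the supremum over $c\in\mathbb R$ and the slopes $v=\Gamma_2'(t)/\Gamma_1'(t)$.*

*(b) Without any growth hypothesis on $\nu$, and for any $|f|\le1$,*
$$\int|\widehat{f\nu}(R\Gamma(t))|^2dt\lesssim\mathcal H_\nu(R^{-1/2}).$$

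*Proof.* (a) After translating and reparametrizing, $\Gamma(t)=\ell\,(t,\varphi(t))$ on $[0,1]$, with $\ell\asymp1$. Choose a power of two $N\asymp R^{1/2}$. Put $\phi(\xi)=N\varphi(\xi/N)$ and $y=R\ell x/N$.

Then $F(y)=\chi(y_2/N)Eg(x)$ belongs to $\mathcal F_\phi$, and $\|F\|_2\asymp\|g\|_2$ by Plancherel's theorem in $y_1$. Apply Theorem 4.

(b) We may assume $0<\mathcal H_\nu(R^{-1/2})<\infty$. Let $V(x)=\int h(R^{1/2}|x-y|)^{-1}d\nu(y)$. On a disc $B$ of radius $r$ we have $V\ge\nu(B)/h(2R^{1/2}r)$. Hence $\int_BV^{-1}d\nu\le4h(R^{1/2}r)$, and (a) applies to $\nu/(4V)$. Therefore
$$\Big(\int|Eg|\,d\nu\Big)^2\le\int|Eg|^2\frac{d\nu}V\cdot\int V\,d\nu\lesssim\|g\|_2^2\,\mathcal H_\nu(R^{-1/2}).$$
Duality finishes the proof. ∎

## 3. From the plane to $\mathbb R^{n+1}$

In this section $k=n+1$, and $\Gamma:[0,1]\to\mathbb R^k$ satisfies $\|\Gamma\|_{C^{k+5}}\lesssim1$ and $|W_k|\gtrsim1$. The function $h$ is that of Theorem 4. For $0<\rho<1$, define the cone
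$$Z_\rho=\{z:\text{ for some }t,\ \ |z\cdot\Gamma^{(i)}(t)|\le\rho^{k-i}|z|\text{ for all }1\le i\le n\},$$
and put $Z_1=\mathbb R^k$.

The next lemma counts pairs whose difference lies in $Z_\rho$. For $n=2$ it is closely related to Erdoğan's cone estimate [E] and its use in [OO].

**Lemma 8.** *If $n\ge2$, then for every finite positive measure $\nu$ on $\mathbb R^k$ and every $r>0$,*
$$(\nu\times\nu)\{|x-y|\le r,\ x-y\in Z_\rho\}\lesssim\rho^{-1}\mathcal H_\nu(\rho r).$$

*Proof.* By scaling, take $r=1$. The claim is trivial for $\rho\gtrsim1$, so let $\rho$ be small. By restricting $\nu$ to tripled unit cubes and summing, we may assume that its support has bounded diameter. We may also restrict $t$ in the definition of $Z_\rho$ to an interval $I\ni t_0$ of small fixed length.

*A planar curve.* Choose a two-dimensional subspace $U$ uniformly at random from a small fixed ball in the Grassmannian around $\operatorname{span}(\Gamma^{(n)}(t_0),\Gamma^{(n+1)}(t_0))$. Let $\pi$ be the orthogonal projection onto $U$. The standard bound $\mathbb P(|\pi z|\le u|z|)\lesssim u^2$ gives
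$$\mathbb E|\pi z|^{-q}\lesssim_q|z|^{-q},\qquad0<q<2. \tag{3.1}$$

For $t\in I$, the affine plane $\Pi=\Gamma^{(n-1)}(t_0)+U$ meets $\operatorname{span}(\Gamma'(t),\dots,\Gamma^{(n-1)}(t))$ transversally in one point,
$$\mathbf u(t)=\sum_{i=1}^{n-1}c_i(t)\Gamma^{(i)}(t).$$
By Cramer's rule, the $c_i$ are bounded in $C^3$, and $c_{n-1}\asymp1$. We have $\mathbf u',\mathbf u''\in U$, and
$$\det(\Gamma',\dots,\Gamma^{(n-1)},\mathbf u',\mathbf u'')=c_{n-1}^2W_k.$$
Thus $\mathbf u$ is a planar curve with $|\mathbf u'\wedge\mathbf u''|\gtrsim1$.

*Passing to the Fourier side.* Suppose $|z|\le1$ and $z$ satisfies the inequalities defining $Z_\rho$ at $t_1\in I$. Then $|z\cdot\mathbf u(t)|\lesssim\rho^2$ and $|z\cdot\mathbf u'(t)|\lesssim\rho$ at $t=t_1$. By Taylor's theorem, the same holds for $t\in I$ with $|t-t_1|\le\rho$. Hence
$$1\lesssim\rho^{-1}\int_I\chi(z\cdot\mathbf u/\rho^2)\,\chi(z\cdot\mathbf u'/\rho)\,dt.$$
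By Fourier inversion, the measure to be estimated is at most a constant times
$$\rho^{-1}\iint_{[-1,1]^2}\int_I\big|\hat\nu\big(s_1\rho^{-2}\mathbf u(t)+s_2\rho^{-1}\mathbf u'(t)\big)\big|^2dt\,ds_1ds_2. \tag{3.2}$$
This holds for every $U$, so it suffices to bound the expectation of (3.2).

*The range $|s_1|\ge C_1\rho$.* For $C_1$ large, the curve $\mathbf u+(s_2\rho/s_1)\mathbf u'$ lies in $\Pi$ and has speed and curvature $\asymp1$. On any plane parallel to $U$, the function $\hat\nu$ is the Fourier transform of $f\cdot\pi_*\nu$ for some $|f|\le1$.

Apply Corollary 7(b), in suitable orthonormal coordinates on $U$, with $R=|s_1|\rho^{-2}$. Writing $z=x-y$, the $t$-integral is at most a constant times
$$\iint\frac{d\nu\,d\nu}{h(|s_1|^{1/2}|\pi z|/\rho)}\le|s_1|^{-(\beta+\eta)/2}\iint\Big(\frac{|z|}{|\pi z|}\Big)^{\beta+\eta}\frac{d\nu\,d\nu}{h(|z|/\rho)}.$$
Since $\beta+\eta<2$, we can integrate in $s_1$ and apply (3.1). This range contributes $O(\rho^{-1}\mathcal H_\nu(\rho))$.

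*The range $|s_1|<C_1\rho$.* Insert the weight $\chi(s_2)$ and integrate first over $s_2\in\mathbb R$. The result is $\lesssim(\nu\times\nu)\{|z\cdot\mathbf u'(t)|\le\rho\}$.

The direction of $\mathbf u'$ turns at speed $\asymp1$. So $|z\cdot\mathbf u'(t)|\le\rho$ holds only on a set of $t$ of measure $O(\rho/|\pi z|)$. By (3.1), this range contributes $O(\iint\rho|z|^{-1}d\nu\,d\nu)$. Since $h(u)\le\max(u,u^2)$ and $|z|\lesssim1$, we have $\rho|z|^{-1}\lesssim\rho^{-1}h(|z|/\rho)^{-1}$. This completes the proof. ∎

Let $\mathcal K(z)=\int_0^1e(-z\cdot\Gamma(t))\,dt$. We use the usual consequence of van der Corput's lemma, valid for smooth curves in any dimension:
$$\inf_t\sum_{i=1}^j|z\cdot\Gamma^{(i)}(t)|\gtrsim|z|\quad\Longrightarrow\quad|\mathcal K(z)|\lesssim(1+|z|)^{-1/j}. \tag{3.3}$$

**Lemma 9.** *If $n\ge2$ and $|z|\asymp X\ge1$, then*
$$|\mathcal K(z)|\lesssim\sum_{\substack{\rho\text{ dyadic}\\X^{-1/k}\le\rho\le1}}(X\rho)^{-1/n}1_{Z_\rho}(z).$$

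*Proof.* If $z\in Z_\rho$ for the smallest $\rho$ in the sum, use (3.3) with $j=k$. Otherwise there is a $\rho$ in the sum with $z\in Z_{2\rho}\setminus Z_\rho$. It then suffices to show $|\mathcal K(z)|\lesssim(X\rho)^{-1/n}$.

Let $g=z\cdot\Gamma$. Split $[0,1]$ into $O(1)$ intervals, on each of which $|g^{(i)}|\gtrsim X$ for one $i\le k$. Intervals with $i\le n$ contribute $O(X^{-1/n})$.

On an interval with $i=k$, Rolle's theorem shows that each of $g',\dots,g^{(n)}$ takes any given value at most $n$ times. Subdivide at the points where $g''=0$ or $|g^{(i)}|=\rho^{k-i}|z|$ for some $i\le n$. On each piece $g'$ is monotone. Since $z\notin Z_\rho$, on each piece there is one $i\le n$ with $|g^{(i)}|\ge\rho^{k-i}|z|$ throughout. Van der Corput's lemma bounds the contribution of that piece by a constant times
$$\rho(X\rho^k)^{-1/i}\le\rho(X\rho^k)^{-1/n}=(X\rho)^{-1/n}.\qquad∎$$

Slicing will produce a family of measures that is controlled only on average. We therefore state the next result for families.

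**Proposition 10.** *Let $n\ge1$, $0<a<1/n$ and $\beta=1+a$. Let $(\nu_\omega,\Gamma_\omega)$ be a measurable family of finite positive measures on $\{x\in\mathbb R^k:|x_k|\le2\}$ and of curves satisfying the above bounds uniformly, with also $|W_n|\gtrsim1$. Suppose that*
$$\int D_{\nu_\omega}(r)\,d\omega\le\min(r^\beta,r^a)\qquad(r>0).$$
*Then, for $R\ge1$,*
$$\iint|\hat\nu_\omega(R\Gamma_\omega(t))|^2dt\,d\omega\lesssim R^{-\beta/k}.$$
*For $n=1$, the hypotheses of Corollary 7 on the curves suffice.*

*Proof.* Dyadic decomposition gives
$$\int\mathcal H_{\nu_\omega}(u)\,d\omega\lesssim\sum_{i\in\mathbb Z}\frac{(2^iu)^\beta}{h(2^i)}=u^\beta\sum_{i\in\mathbb Z}2^{-\eta|i|}\lesssim u^\beta. \tag{3.4}$$
For $n=1$, the result now follows from Corollary 7(b).

For $n\ge2$, the $t$-integral equals $\iint\mathcal K_\omega(Rz)\,d\nu_\omega(x)\,d\nu_\omega(y)$, where $z=x-y$. Fix a large constant $C_0$. Pairs with $|z|\le1/R$ contribute at most $R^{-\beta}$.

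Next take $|z|\asymp r$, with $r$ dyadic and $1/R\le r\le C_0$. By Lemmas 8 and 9 and (3.4), these pairs contribute
$$\lesssim\sum_{(Rr)^{-1/k}\le\rho\le1}(Rr\rho)^{-1/n}\rho^{-1}(\rho r)^\beta=r^\beta(Rr)^{-1/n}\sum_\rho\rho^{a-1/n}\lesssim r^\beta(Rr)^{-\beta/k}.$$
The sum over $r$ is $O(R^{-\beta/k})$.

Finally take $|z|\asymp r>C_0$. Since $|z_k|\le4$ and $|W_n|\gtrsim1$, (3.3) applies with $j=n$. These pairs contribute
$$\lesssim\sum_{r>C_0}(Rr)^{-1/n}r^a\lesssim R^{-1/n}\le R^{-\beta/k}.\qquad∎$$

## 4. Proof of Theorem 1

### 4.1. The upper bound

Cauchy–Schwarz on a grid of cubes of diameter $r$ shows that, for any positive measure $\nu$ and any $z_0$,
$$(\nu\times\nu)\{|x-y-z_0|\le r\}\lesssim D_\nu(r). \tag{4.1}$$
In particular, mollification increases $\mathcal E_\alpha$ by at most a constant factor. So we may assume that $\mu$ is a smooth density on $B(0,2)$ with $\mathcal E_\alpha(\mu)\le1$.

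**Slicing.** Let $k=n$ if $a\ge1/n$ or $n=d$, and let $k=n+1$ otherwise. According to the splitting $\mathbb R^d=\mathbb R^k\times\mathbb R^{d-k}$, write $\xi=(\xi_\flat,\xi_\sharp)$, $\gamma=(\gamma_\flat,\gamma_\sharp)$ and $A=A_\flat\oplus A_\sharp$.

Let $G$ be a random $(d-k)\times k$ matrix with independent entries uniform in $[-c,c]$. For $y\in\mathbb R^{d-k}$, put
$$\omega=(G,y),\qquad d\omega=d\mathbb P(G)\,dy,\qquad\mu_\omega(u)=\mu(u,y+Gu).$$
(If $k=d$, the family consists of $\mu$ and $\gamma$ alone.) For each $G$,
$$\hat\mu(\xi)=\int e(-y\cdot\xi_\sharp)\,\hat\mu_{G,y}(\xi_\flat+G^T\xi_\sharp)\,dy,$$
and only $|y|\lesssim1$ contributes. Cauchy–Schwarz therefore gives
$$\int_0^1|\hat\mu(A\gamma)|^2dt\lesssim\iint|\hat\mu_\omega(A_\flat\Gamma_\omega)|^2dt\,d\omega,\qquad\Gamma_\omega=\gamma_\flat+A_\flat^{-1}G^TA_\sharp\gamma_\sharp. \tag{4.2}$$
Because the $R_i$ decrease, the entries of $A_\flat^{-1}G^TA_\sharp$ are at most $c$ in modulus. For small $c$, the curves $\Gamma_\omega$ are thus uniformly smooth, with $|W_n|,|W_k|\gtrsim1$.

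For $u\neq v$, the random vector $G(v-u)$ has density $O(|u-v|^{k-d})$, supported in a ball of radius $O(|u-v|)$ about the origin. Use $y+Gu$ and $y+Gv$ as integration variables in $\int D_{\mu_\omega}(r)\,d\omega$. Since $\alpha>d-k$, we obtain
$$\int D_{\mu_\omega}(r)\,d\omega\lesssim\iint_{|x-x'|\lesssim r}|x-x'|^{k-d}d\mu(x)\,d\mu(x')\lesssim\min(r,1)^{\alpha-d+k}. \tag{4.3}$$

**The case $k=n$.** The exponent in (4.3) is $a$. By (3.3), $|\mathcal K_\omega(A_\flat z)|\lesssim(1+R_n|z|)^{-1/n}$. So (4.2) is at most a constant times
$$R_n^{-a}+\sum_{\substack{r\text{ dyadic}\\1/R_n\le r\lesssim1}}(R_nr)^{-1/n}r^a\lesssim\Lambda.$$

**The case $k=n+1$.** Now $a<1/n$, and the exponent in (4.3) is $\beta=1+a$. Put $R=R_{n+1}$ and $m=R_n/R$. Let $\nu_\omega$ be the image of $\mu_\omega$ under $A_\flat/R$. It is supported in $\{|x_k|\le2\}$.

Suppose $z$ is a difference of two points of $\operatorname{supp}\mu_\omega$ and $|A_\flat z|\le Rr$. Then $|z_i|\le r/m$ for $i\le n$, and $|z_k|\le\min(r,4)$. For $r\le m$, this box is covered by $O(m\min(1,1/r))$ balls of radius $r/m$. By (4.1) and (4.3),
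$$\int D_{\nu_\omega}(r)\,d\omega\lesssim m\min(1,1/r)\,(r/m)^\beta=m^{-a}\min(r^\beta,r^a).$$
The same bound holds for $r>m$, since the left side is always $O(1)$. By Proposition 10, (4.2) is at most a constant times $m^{-a}R^{-(1+a)/(n+1)}=\Lambda$.

When $d=2$ and $\alpha>1$, there is no slicing and only the case $n=1$ of Proposition 10 is used. This gives the assertion about $C^2$ curves.

### 4.2. The lower bound

We use Knapp-type examples, as in [Wo, EO, CHL]. Since every $W_i(0)\ne0$, Gaussian elimination gives a unipotent lower triangular matrix $\mathsf L$ such that $g=\mathsf L(\gamma-\gamma(0))$ satisfies
$$g_i(t)=c_it^i+O(t^{i+1}),\qquad c_i\ne0.$$
Then $A\gamma=A\gamma(0)+\mathsf MAg$, where $\mathsf M=A\mathsf L^{-1}A^{-1}$. Both $\mathsf M$ and $\mathsf M^{-1}$ are bounded independently of $A$.

A bounded linear change of variables in the measure removes $\mathsf M$, and a modulation removes $A\gamma(0)$. A modulated measure is a combination, with unimodular coefficients, of four positive measures dominated by the original. So it suffices to find $\mu$ on a small cube $[0,c]^d$ with $\mu(B(x,r))\lesssim r^\alpha$ and $\int|\hat\mu(Ag)|^2dt\gtrsim\Lambda$.

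Let $\nu$ be an Ahlfors $a$-regular probability measure on $[0,c]$. Take
$$\mu=\delta_0^{\otimes(n-1)}\otimes\nu\otimes(1_{[0,c]}\,dx)^{\otimes(d-n)},\qquad\ell=c'R_{n+1}^{-1/(n+1)},$$
with $c'$ small. This measure has the required growth.

For $t\le\ell$ and $i>n$ we have $|R_ig_i(t)|\le1$, so the last $d-n$ factors of $\hat\mu(Ag(t))$ have modulus $\gtrsim1$. Substituting $u=R_n|g_n(t)|$ gives
$$\int_0^\ell|\hat\mu(Ag)|^2dt\gtrsim R_n^{-1/n}\int_0^X|\hat\nu(u)|^2u^{1/n-1}du,\qquad X\asymp R_n\ell^n\gtrsim R_n^{1/(n+1)}. \tag{4.4}$$
Testing against the Fejér kernel gives $\Xi(U):=\int_0^U|\hat\nu|^2\gtrsim U^{1-a}$ for $U\gtrsim1$. So the last integral in (4.4) is $\gtrsim U^{1/n-a}$ whenever $1\lesssim U\le X$.

- If $a<1/n$, take $U=X$. This gives $R_n^{-a}\ell^{1-na}\asymp\Lambda$.
- If $a\ge1/n$, take $U\asymp1$. This gives $R_n^{-1/n}$.
- If $a=1/n$, then $n\ge2$ because $\alpha<d$. For large $R_n$, integration by parts bounds the integral below by $(1-\frac1n)\int_1^X\Xi(U)U^{1/n-2}dU\gtrsim\log R_n$.

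This proves Theorem 1. ∎

## 5. Proof of Theorem 3

Corollary 2(a) bounds each dyadic part of the integral by a constant. To sum these parts, we show that different scales cannot be extremal on the same portion of $\mu$.

Let $s=s_*$ and swap the coordinates. Since $s>-1$, the range $t\le1$ is harmless. For $i\ge0$, put
$$F_i(x)=\int_{2^i}^{2^{i+1}}e(x_1t^p+x_2t)\,g_i(t)\,t^{s/2}\,dt.$$
By duality and $\mu(\mathbb R^2)\le1$, it suffices to prove
$$\Big\|\sum_iF_i\Big\|_{L^2(\mu)}^2\lesssim\sum_i\|g_i\|_2^2 \tag{5.1}$$
for finite sums over indices $i$ of one parity.

**One scale.** Write $R=2^i$, $m=R^{p-1}$ and $w_i=R^{1/2-p}$. An *$i$-strip* is the intersection of the closed unit disc with a set $\{|x_1+vx_2-c|\le w_i\}$, where $v=1/(pt^{p-1})$ for some $t\in[R,2R]$. For $\mu'\le\mu$, put
$$\tau_i(\mu')=w_i^{1-\alpha}\sup_{i\text{-strips }T}\mu'(T)\lesssim1.$$
We claim that
$$\int|F_i|^2d\mu'\lesssim\tau_i(\mu')^\theta\|g_i\|_2^2. \tag{5.2}$$

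The image of $\mu'$ under $(x_1,x_2)\mapsto(mx_1,x_2)$ gives each $r$-disc mass $\lesssim\Delta\,(R^{1/2}r)^\alpha$, where
$$\Delta=m^{1-\alpha}R^{-\alpha/2}=R^{-1-s}=R^{-1/2}w_i^{\alpha-1}.$$
Divide this image by $C\Delta$, and apply Corollary 7(a) with $\beta=\alpha$ and $\Gamma(u)=(u^p,u)$ on $[1,2]$. The parameter $\tau$ there is comparable to $\tau_i(\mu')$. After the substitution $t=Ru$, the input function has squared norm $\asymp R^{1+s}\|g_i\|_2^2=\Delta^{-1}\|g_i\|_2^2$. This proves (5.2).

**Heavy strips.** Let $\epsilon=(2-\alpha)/4$. For each $i$, choose $i$-strips $T_1,T_2,\dots$ for as long as possible, subject to
$$\mu\Big(T_l\setminus\bigcup_{l'<l}T_{l'}\Big)>R^{-\epsilon}w_i^{\alpha-1}.$$
The process stops because $\mu$ is finite. The union $X_i$ of the chosen strips satisfies
$$\tau_i(\mu|_{X_i^c})\le2^{-\epsilon i}. \tag{5.3}$$

Let $T'$ be an $i'$-strip with $i'\ge i+2$. Its slope differs from that of each $T_l$ by $\asymp R^{1-p}$. So on $T'\cap T_l$, the coordinate $x_2$ is confined to an interval of length $O(R^{-1/2})$. Covering by discs of radius $w_{i'}$ gives
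$$\mu(T'\cap T_l)\lesssim R^{-1/2}w_{i'}^{\alpha-1}.$$

All the $T_l$ that meet $T'$ lie in one vertical strip of width $O(R^{1-p})$, which has mass $O(R^{(1-p)(\alpha-1)})$. By the selection rule, there are $O(R^{\epsilon+(\alpha-1)/2})$ of them. Since $\epsilon+\alpha/2-1=-\epsilon$, we conclude that
$$\tau_{i'}(\mu|_{X_i})\lesssim2^{-\epsilon i}\qquad(i'\ge i+2). \tag{5.4}$$

**Summation.** By (5.2) and (5.3),
$$\Big\|\sum_iF_i1_{X_i^c}\Big\|_{L^2(\mu)}\lesssim\sum_i2^{-\epsilon\theta i/2}\|g_i\|_2\lesssim\Big(\sum_i\|g_i\|_2^2\Big)^{1/2}.$$

For the remaining part, fix $x$ and list the indices with $x\in X_i$ as $i_1<i_2<\cdots$. Cauchy–Schwarz gives $|\sum_lF_{i_l}(x)|^2\lesssim\sum_ll^2|F_{i_l}(x)|^2$. Also $l\le i_{l-1}+2$ for $l\ge2$. Hence
$$\Big|\sum_iF_i1_{X_i}\Big|^2\lesssim\sum_{i'}|F_{i'}|^2\Big(1+\sum_{i\le i'-2}(i+2)^21_{X_i}\Big).$$
By (5.2) and (5.4), the $\mu$-integral of the right side is at most a constant times
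$$\sum_{i'}\|g_{i'}\|_2^2\Big(1+\sum_{i\geq0}(i+2)^22^{-\epsilon\theta i}\Big)\lesssim\sum_{i'}\|g_{i'}\|_2^2.$$
This proves (5.1), and with it Theorem 3. ∎
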